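\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\title{Absence of Latin Blocks Yields Modular \#CSP Hardness\\ via Cancellation and Retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov and Kazeminia classified the complexity of counting graph homomorphisms modulo a prime $p$.
Their proof uses the structure of automorphisms of graph powers, and the lack of such a structure
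theorem at higher arity is a known obstacle to classifying modular \#CSP. We prove a structure theorem
for \emph{systems}, which are finite sets with any number of equivalence relations. Systems are the
same as partite hypergraphs, and the solutions of every \#CSP instance form one. We show that a system
with no \emph{block}, meaning a direct factor of a suitably closed part of the domain, satisfies an
analogue of Fitting's lemma. We deduce, for every prime $p$, that counting homomorphisms modulo $p$ to
a nontrivial system with no automorphism of order $p$ is $\#_p$P-hard unless the system has a block
with a quasigroup polymorphism. Such a block can be summed out in polynomial time. This gives a
dichotomy at every prime for irreducible systems of all arities, a hardness criterion for \#CSP over
every finite field, and a unique factorization theorem for partition functions. The main tool is a use
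of Lov\'asz cancellation that erases the auxiliary output of an isomorphism between products.
\end{abstract}

\section{Introduction}

\paragraph{Counting complexity and modular counting.}
Exact \#CSP is fully classified. Bulatov \cite{bulatov} and Dyer and Richerby \cite{dr} treated
relations, and Cai and Chen \cite{cc} treated complex weights. Liu and Meng \cite{lm} recently proved
that the Cai--Chen criterion is decidable, and Zhou \cite{zhou} gave a decidable dichotomy for complex
Holant problems on every finite domain.

Much less is known modulo a prime $p$. An automorphism of order $p$ lets us pass to its fixed points
without changing any count modulo $p$, so we may assume that the target has none. Faben and Jerrum
\cite{fj} conjectured that for graphs this is the only new source of tractability, and Bulatov and
Kazeminia \cite{bk} proved it. Beyond graphs there are results for the Boolean domain \cite{ghlx} and
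for three-element and conservative structures \cite{bk3}. Kazeminia and Bulatov \cite{kb} examine why
the graph proof does not extend. One of the obstacles they identify is that it needs a description of
$\aut(H^n)$. They show that the description for graphs fails for general structures, and they obtain
hardness under assumptions on these groups.

\paragraph{Isomorphism theorems and direct products.}
Lov\'asz \cite{lov67} proved that homomorphism counts determine a finite structure, and Young
\cite{young} proved this for sets of constraint functions over any field of characteristic 0. A product
of partition functions is the partition function of a direct product. These theorems therefore turn
polynomial identities among gadgets into isomorphisms between powers. The decision procedures of
\cite{dr,lm} work by testing for such isomorphisms.

A modular hardness proof needs more than a test, because it must show that no unexpected isomorphism
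exists. For structures with a suitable connected reflexive binary relation this is provided by
McKenzie's refinement theorem \cite{mck}. In general, unexpected isomorphisms do exist. For example,
two copies of a structure may be able to exchange a part of their values whenever both values lie in a
certain subset. We show that, for systems, such parts are the only obstruction to a Krull--Schmidt
theory.

\paragraph{Our results.}
A \emph{system} is a finite set with $r$ equivalence relations. For $r=2$ it is the edge set of a
bipartite multigraph. A \emph{block} is a direct factor of a subset that is closed under those
relations which are nontrivial on the factor. It is \emph{Latin} if it has a quasigroup polymorphism.
A Latin block can be summed out in polynomial time. We prove that every easy system contains one.

\begin{theorem*}[Theorem~\ref{thm:main}, informal]
For every prime $p$, counting homomorphisms modulo $p$ to a system with at least two elements, no
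automorphism of order $p$ and no Latin block is $\#_p$P-hard.
\end{theorem*}

There is no restriction on the arity or domain size, and no assumption about powers. We obtain a
dichotomy for irreducible systems (Corollary~\ref{cor:dichotomy}) and a hardness criterion for
arbitrary \#CSP over finite fields (Corollary~\ref{cor:csp}). The structure theorem behind these
results (Theorem~\ref{thm:local}) also gives a Lov\'asz-type result for products. If two products of
irreducible systems agree on all instances, then their factors are isomorphic in pairs
(Corollary~\ref{cor:unique}).

We do not obtain a dichotomy for all systems. Example~\ref{ex} shows that for odd $p$ Latin blocks can
make a problem easy even though exact counting is hard and there is no automorphism of order $p$.

Several ingredients are borrowed. Section~\ref{sec:split} follows the pattern of Fitting's lemma and of
J\'onsson and Tarski \cite{jt}. Images of idempotent powers are standard in tame congruence theory
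\cite{hm}, and comparing two maps that differ only in a parameter is the method of twin polynomials
\cite{kk}. Cancellation over a base goes back to Lov\'asz \cite{lov71}. The new step is to use
cancellation to erase auxiliary output, which yields retracts of smaller support
(Lemma~\ref{lem:roundtrip}). Section~\ref{sec:hard} builds gadgets from the linear independence of
partition functions, as in \cite{fj,ggr,bk}, and ends with a reduction from the graph case \cite{bk}.

\section{Preliminaries}

Throughout, $p$ is a prime, structures are finite, and reductions are polynomial-time Turing
reductions.

\paragraph{Partition functions.}
A \emph{$k$-labeled instance} $K$ is a relational structure with a tuple of $k$ labeled variables, not
necessarily distinct. A \emph{marked structure} is a pair $(H,s)$ with $s\in H^k$. Write $Z_H^s(K)$ for
the number of homomorphisms $K\to H$ that send the labeled tuple to $s$, and omit $s$ if $k=0$. We have
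\[
 Z_{H\times H'}^{(s,s')}(K)=Z_H^s(K)\,Z_{H'}^{s'}(K).
\]
The problem $\#_p(H)$ asks for $Z_H(K)\bmod p$. Isomorphisms of marked structures must respect the
marks. A marked or unmarked structure is \emph{$p$-rigid} if it has no automorphism of order $p$.

If an automorphism has order $p$, then it permutes the homomorphisms in orbits of size 1 or $p$. So
passing to its fixed points preserves the partition function modulo $p$. Repeating this produces a
$p$-rigid \emph{reduced form}. The next two lemmas are known \cite{lov67,fj,ggr,bk}.

\begin{lemma}\label{lem:lovasz}
The partition functions of pairwise non-isomorphic marked structures are linearly independent over
$\mathbb{Q}$. If the structures are $p$-rigid, they are also linearly independent over $\ff_p$.
\end{lemma}
\begin{proof}
By M\"obius inversion, the number $\inj(K,H)$ of injective marked homomorphisms is an integer
combination of the values of $Z_H$ on the quotients of $K$, with coefficients independent of $H$. So a
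linear relation $\sum_i\lambda_iZ_{H_i}=0$, with all $\lambda_i\neq0$, gives
$\sum_i\lambda_i\inj(K,H_i)=0$. Take for $K$ an $H_j$ with no injective homomorphism to any other
$H_i$. Then $\lambda_j|\aut(H_j)|=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pin}
If $H$ is $p$-rigid, then counting modulo $p$ with some variables pinned to given elements reduces to
$\#_p(H)$.
\end{lemma}
\begin{proof}
Add one copy of $H$ to the instance, and identify each pinned variable with its value in this copy. The
number of homomorphisms that are injective on the copy is $|\aut(H)|$ times the pinned count. M\"obius
inversion over the partitions of the copy computes this number with a constant number of queries.
\end{proof}

\paragraph{The graph case.}
We use the following theorem, in which graphs may have loops.

\begin{theorem}[\cite{bk}]\label{thm:bk}
For a graph $H$, the problem $\#_p(H)$ is $\#_p$P-hard unless every component of its reduced form is an
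isolated vertex, a complete bipartite graph, or a complete graph with all loops.
\end{theorem}

A graph is \emph{reflexive} if every vertex has a loop. Call a graph $\Gamma$ a \emph{test graph} if it
is connected and $p-1$ divides $|V(\Gamma)|-1$.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If $H$ is reflexive and $Z_H(\Gamma)\not\equiv|V(H)|\pmod p$ for some test graph $\Gamma$, then
$\#_p(H)$ is $\#_p$P-hard.
\item There are a reflexive graph $H_0$ and a test graph $\Gamma_0$ with
$Z_{H_0}(\Gamma_0)\equiv0\not\equiv|V(H_0)|\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The reduced form is reflexive. If it is a union of cliques of sizes $n_i$, then
$Z_H(\Gamma)\equiv\sum_in_i^{|V(\Gamma)|}\equiv\sum_in_i\equiv|V(H)|$. So it is not such a union, and
Theorem~\ref{thm:bk} applies.

(2) For odd $p$, let $\Gamma_0$ be the star with $p-1$ leaves. Obtain $H_0$ from it by adding an
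isolated vertex and then all loops. Then $|V(H_0)|=p+1$ and
$Z_{H_0}(\Gamma_0)=p^{p-1}+(p-1)2^{p-1}+1\equiv0$.

For $p=2$, take a connected graph $G$ with at least two vertices and no nontrivial automorphism, and
let $H_1$ be $G$ with all loops added. Then $\inj(G,H_1)=1$. The M\"obius coefficients in the expansion
of $\inj(G,H_1)$ sum to zero, so some quotient $\Gamma_0$ of $G$ has
$Z_{H_1}(\Gamma_0)\not\equiv|V(H_1)|$. Adding an isolated looped vertex increases both sides by one. Do
this if $Z_{H_1}(\Gamma_0)$ is odd.
\end{proof}

\paragraph{Systems and blocks.}
Fix $r\geq1$.

\begin{definition}[System, support, component]
A \emph{system} is a nonempty finite set $S$ with equivalence relations $\theta_1,\dots,\theta_r$. Let
$\theta_0$ be equality. The \emph{support} $\supp(S)$ is the set of $v\in\{0,\dots,r\}$ for which
$\theta_v$ has more than one class.

For a set $U$ of indices, a \emph{$U$-path} is a sequence in which any two consecutive elements are
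related by some $\theta_v$ with $v\in U$. The \emph{$U$-components} are the classes of elements joined
by $U$-paths. We call $S$ \emph{connected} if it is a single $\supp(S)$-component.
\end{definition}

Subsets and products of systems are systems, and constant maps are homomorphisms. A bijective
endomorphism is an automorphism. Hence, if two systems have injective homomorphisms to each other, both
homomorphisms are isomorphisms.

The tuples of an $r$-ary relation form a system, where $\theta_v$ is agreement in position $v$. Its
counting problem is the \#CSP for this relation in which each variable keeps to one position. If tuples
may be repeated, every system arises in this way.

\begin{definition}[Block, Latin, irreducible]
A system $P$ with $|P|\geq2$ is a \emph{block} of $S$ if some union $E$ of $\supp(P)$-components of $S$
is isomorphic to $A\times P$ for a system $A$.

A system $P$ is \emph{Latin} if there is a homomorphism $P\times P\to P$ that is bijective in each
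argument whenever the other is fixed. It is \emph{irreducible} if $|P|\geq2$, it is connected, and it
has no block smaller than itself.
\end{definition}

Every two-element system is Latin, by addition modulo 2, and is not connected. A block of a block of
$S$ is a block of $S$. Indeed, if $E'\cong A'\times P'$ exhibits $P'$ as a block of $P$, then
$A\times E'$ exhibits it as a block of $S$.

A block can be summed out. Let $S'$ be $S$ with $E$ collapsed to $A$. Then
\begin{equation}\label{eq:sumout}
 Z_S(K)=\sum_{\phi:K\to S'}\ \prod_{C\,:\,\phi(C)\subseteq A}Z_P(C),
\end{equation}
where $C$ ranges over the components of $K$ formed by the constraints $\theta_v$ with $v\in\supp(P)$.
For Latin $P$ these weights are easy to compute.

\begin{lemma}\label{lem:latin}
If $L$ is Latin, then $Z_L$ is computable in polynomial time. If $L$ is also $p$-rigid, then
$Z_L(K)\not\equiv0\pmod p$ for every $K$.
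\end{lemma}
\begin{proof}
Write the operation as $x\cdot y$. Each map $R_c(x)=x\cdot c$ is an automorphism. The two division
operations are obtained by iterating the operation, so they are homomorphisms. Hence
\[
 m(a,b,x)=R_{b\backslash a}R_{b\backslash b}^{-1}(x)
\]
is a homomorphism that is bijective in $x$ and satisfies $m(a,a,x)=x$ and $m(a,b,b)=a$. So it is a
Mal'tsev polymorphism, and satisfiability with pinned variables is decidable in polynomial time
\cite{bd06}.

For solutions $\phi,\psi$, the map $\chi\mapsto m(\phi,\psi,\chi)$ permutes the solutions and sends
$\psi$ to $\phi$. It acts on each variable by an automorphism of $L$, which is the identity where
$\phi$ and $\psi$ agree. Order the variables and fix a solution. It follows that $Z_L(K)=\prod_tn_t$,
where $n_t$ is the number of possible values of variable $t$ when the earlier ones are pinned to this
solution. Each $n_t$ is computable. The solutions also form a single orbit of a subgroup of
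$\aut(L)^{V(K)}$, which proves the last claim.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $S$ be a $p$-rigid system with $|S|\geq2$. If $S$ has no Latin block, then
$\#_p(S)$ is $\#_p$P-hard.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $S$ be a $p$-rigid system. If $S$ is irreducible, then $\#_p(S)$ is in polynomial time when $S$ is
Latin and is $\#_p$P-hard otherwise.

More generally, suppose that each $\{1,\dots,r\}$-component of $S$ has the form $S_i\times L_i$, where
$L_i$ is Latin and $S_i$ has no Latin block. Then $\#_p(S)$ is in polynomial time if every $|S_i|=1$,
and is $\#_p$P-hard otherwise.
\end{corollary}
\begin{proof}
It suffices to prove the second statement. On connected instances $Z_S=\sum_iZ_{S_i}Z_{L_i}$, so
Lemma~\ref{lem:latin} gives the algorithm. For hardness, Lemma~\ref{lem:pin} isolates any summand by
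pinning one variable. Automorphisms of $S_i$ and $L_i$ extend to $S$, so both are $p$-rigid. Divide by
$Z_{L_i}$ using Lemma~\ref{lem:latin}, and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:csp}
Let $\mathcal{F}$ be a finite set of constraint functions with values in a finite field $\ff$ of
characteristic $p$. For an instance $J$, let $S(J)$ be the set of assignments of nonzero weight, with
one equivalence relation for each variable, namely agreement on that variable. If some $S(J)$ has a
reduced form with at least two elements and no Latin block, then $\#\mathrm{CSP}(\mathcal{F})$ is
$\#_p$P-hard.
\end{corollary}
\begin{proof}
Repeat every constraint of $J$ exactly $|\ff|-1$ times, so that all nonzero weights become 1. In an
instance of $\#_p(S(J))$, replace each variable by a copy of $J$. For each constraint $\theta_v$,
identify the variable $v$ in the two copies. This is a reduction, and Theorem~\ref{thm:main} applies to
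the reduced form.
\end{proof}

\section{The Splitting Proof}\label{sec:split}

\subsection{Transfers and Cancellation}

We study the maps that can be read off from isomorphisms between products.

\begin{definition}[Transfer, retract]
A map $f:X\to Y$ between systems is a \emph{transfer} if there are systems $W,W'$, an isomorphism
$g:X\times W\to Y\times W'$ and an element $w\in W$ such that $f(x)=\pi_Yg(x,w)$ for all $x$.

A \emph{retract} of $S$ is the image of an idempotent transfer $S\to S$. We call that transfer a
\emph{retraction}.
\end{definition}

Transfers are homomorphisms. Isomorphisms, projections and maps $x\mapsto(x,c)$ are transfers, and so
are products and compositions of transfers. Thus any expression built from transfers and constants that
uses each variable at most once is a transfer. For a self-map $f$, write $f^\omega$ for its idempotent
power.

The next lemma produces transfers from blocks.

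\begin{lemma}\label{lem:extend}
Let $E$ be a union of $U$-components of $S$, and let $\supp(W)\subseteq U$. Let $g$ be an automorphism
of $E\times W$ that does not change the $\theta_u$-class of the first coordinate for any $u\notin U$.
Then $g$ extends by the identity to an automorphism of $S\times W$. In particular, every block of $S$
is isomorphic to a retract of $S$.
\end{lemma}
\begin{proof}
For $v\in U$, no $\theta_v$-class leaves $E\times W$. For $u\notin U$, every $\theta_u$-class is mapped
to itself. This proves the first claim.

Given a block $P$ with $E\cong A\times P$, take $W=P$ and let $g$ exchange the two copies of $P$.
Fixing one input of the extension gives transfers $\alpha:P\to S$ and $\beta:S\to P$ with
$\beta\alpha=\mathrm{id}$. The image of $\alpha\beta$ is the required retract.
\end{proof}

An isomorphism that defines a transfer also has an auxiliary output in $W'$. Cancellation lets us erase
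this output wherever the transfer is the identity.

\begin{lemma}\label{lem:erase}
Let $g:S\times W\to S\times W'$ be an isomorphism, and suppose that $g(x,w)=(x,h(x))$ for all $x$ in a
subset $B\subseteq S$. Then there is an automorphism $\tilde g$ of $S\times W$ with
$\pi_S\tilde g=\pi_Sg$ and $\tilde g(x,w)=(x,w)$ for all $x\in B$.
\end{lemma}
\begin{proof}
List $B$ as a tuple $b$. For every labeled instance $K$, we have the equality of integers
\[
 Z_S^b(K)\,Z_W^{(w,\dots,w)}(K)=Z_S^b(K)\,Z_{W'}^{h(b)}(K).
\]
So $Z_W^{(w,\dots,w)}(K)=Z_{W'}^{h(b)}(K)$ whenever $K$ has a homomorphism to $(S,b)$.

Expand $S\times W$ and $S\times W'$ by the unary relations ``the first coordinate is $x$'', for
$x\in S$. Mark them by $(b,(w,\dots,w))$ and $(b,h(b))$, respectively. Group the homomorphisms from any
instance by their first component. Corresponding groups have the same size, by the previous paragraph.
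By Lemma~\ref{lem:lovasz} over $\mathbb{Q}$, there is an isomorphism $\kappa:S\times W'\to S\times W$
that preserves the first coordinate and sends $(x,h(x))$ to $(x,w)$ for $x\in B$. Take
$\tilde g=\kappa g$.
\end{proof}

\begin{lemma}\label{lem:roundtrip}
Let $C$ be a retract of $S$, let $f:S\times X\to S$ be a transfer, and let $a,a'\in X$. Suppose that
$f(\cdot,a)$ is the identity on $C$, and that $f(x_0,a')=f(x_1,a')$ for some $x_0,x_1\in C$. Then $S$
has a retract $C'$ containing $x_0$ and $x_1$ with
\[
 \supp(C')\subseteq\supp(C)\cap\{v:(a,a')\notin\theta_v\}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:erase}, we may write $f=\pi_Sg(\cdot,\cdot,w)$ for an automorphism $g$ of
$S\times X\times W$ that fixes $(x,a,w)$ for all $x\in C$. Write $g(x,a',w)=(f(x,a'),h(x))$. If
$(a,a')\in\theta_v$, then $h(x)$ is $\theta_v$-related to $(a,w)$ for all $x\in C$.

Let $q$ be a retraction onto $C$, put $z=f(x_0,a')$, and define the transfer
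\[
 \rho(x)=q\,\pi_Sg^{-1}\bigl(z,h(q(x))\bigr).
\]
It fixes $x_0$ and $x_1$. Its image lies in $C$, and lies in a single $\theta_v$-class whenever
$(a,a')\in\theta_v$. Let $C'$ be the image of $\rho^\omega$.
\end{proof}

We also need a way to measure how strongly a map contracts.

\begin{lemma}\label{lem:depth}
Let $\mathcal{M}$ be a monoid of self-maps of a finite set $R$, and let $\mathcal{N}$ be a nonempty
ideal in which every map has a constant power. Then $R$ has an integer-valued ultrametric $d$ such
that:
\begin{enumerate}
\item maps in $\mathcal{M}$ do not increase $d$, and permutations in $\mathcal{M}$ preserve $d$;
\item maps in $\mathcal{N}$ strictly decrease every positive distance.
\end{enumerate}
\end{lemma}
\begin{proof}
In a product of more than $|\mathcal{N}|$ members of $\mathcal{N}$, two initial partial products
coincide. Say $s=st$ with $t\in\mathcal{N}$. Then $s=st^\omega$ is constant, and so is the whole
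product. Let $d(y,y')$ be the least $k\geq0$ such that every product of $k$ members of $\mathcal{N}$
identifies $y$ and $y'$. This is an ultrametric, and (2) is immediate. Part (1) holds because
$\mathcal{N}$ is an ideal and the inverse of a permutation is one of its powers.
\end{proof}

\subsection{Retracts of Minimal Support}

In this subsection $|S|\geq2$, and $U$ is an inclusion-minimal set among the supports of retracts with
at least two elements. Such a $U$ exists because $S$ is itself a retract. A \emph{cell} is a
$U$-component of a retract with support $U$.

\begin{lemma}\label{lem:stiff}
Let $q$ be a retraction of $S$ onto $C$, let $f:S\times X\to S$ be a transfer, and let $a,a'\in X$ be
joined by a $U$-path. Assume that $\supp(C)\subseteq U$, or that the path has support contained in $U$.
If $qf(\cdot,a)$ permutes $C$, then so does $qf(\cdot,a')$.
\end{lemma}
\begin{proof}
We may assume that $(a,a')\in\theta_v$ for some $v\in U$. Follow $qf$ by a power of $qf(\cdot,a)$, so
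that the result is the identity on $C$ at the parameter $a$. If $qf(\cdot,a')$ identified two elements
of $C$, then Lemma~\ref{lem:roundtrip} would give a retract containing both with support inside
$U\setminus\{v\}$. This contradicts minimality.
\end{proof}

Let $B$ be a retract with support $U$ and retraction $\eps$. By Lemma~\ref{lem:erase}, there is an
automorphism $g$ of some $S\times W$ with $g(x,w)=(\eps(x),h(x))$ for $x\in S$, and $h(x)=w$ for
$x\in B$. Define the transfer
\[
 x*y=\pi_Sg^{-1}(y,h(x)).
\]
Informally, $x*y$ is $x$ with its $B$-part replaced by $y$. We have
\begin{equation}\label{eq:star}
 x*\eps(x)=x\quad(x\in S),\qquad x*y=y\quad(x,y\in B).
\end{equation}
Write $r_y(x)=x*y$.

\begin{theorem}\label{thm:split}
Let $R$ be a cell, and let $E$ be the $U$-component of $S$ that contains it. Then $E\cong A\times R$
for some system $A$. In particular, every cell with at least two elements is a block.
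\end{theorem}
\begin{proof}
Let $R$ be a $U$-component of $B$, and use the notation above. Homomorphisms preserve $U$-paths, so
$\eps(E)=R$. By \eqref{eq:star}, $x*y\in E$ for all $x\in E$ and $y\in R$.

\emph{Step 1: an ultrametric on $R$.} Let $\mathcal{M}$ consist of the restrictions to $R$ of transfers
$S\to S$ that map $R$ into $R$. Let $\mathcal{N}$ consist of those members of $\mathcal{M}$ of the form
$f(\cdot,a)$, where $f:S\times X\to S$ is a transfer and $f(\cdot,a')$ is constant on $R$ for some $a'$
in the $U$-component of $a$. This is an ideal containing the constant maps.

Let $\varphi=f(\cdot,a)\in\mathcal{N}$. Put $q=(\eps f(\eps(\cdot),a))^\omega$, and let $C\subseteq B$
be its image. Then $q\eps f(\eps(\cdot),a)$ permutes $C$. By Lemma~\ref{lem:stiff}, so does
$q\eps f(\eps(\cdot),a')$. The latter map is constant on $R$, so $|C\cap R|\leq1$. As
$\varphi^\omega(R)\subseteq C\cap R$, the map $\varphi^\omega$ is constant on $R$. Let $d$ be the
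ultrametric given by Lemma~\ref{lem:depth}.

\emph{Step 2: moving between the fibers of $\eps$.} Put $\lambda_x(y)=\eps(x*y)$. For $x\in R$ this is
the identity on $B$. By Lemma~\ref{lem:stiff}, $\lambda_x$ permutes $B$ for every $x\in E$, and hence
permutes $R$. Let $m=|S|!-1$, so that $\lambda_x^m$ is its inverse. Define the homomorphism
\[
 T:E\times R\to E,\qquad T(x,y)=x*\lambda_x^m(y).
\]
Then $\eps T(x,y)=y$. For $y\in R$, let $\Phi_y=E\cap\eps^{-1}(y)$.

\emph{Step 3: $T(\cdot,y)$ is injective on $\Phi_{y'}$ for all $y,y'\in R$.} Let $q=r_{y'}^\omega$, and
let $C$ be its image. By \eqref{eq:star}, $\Phi_{y'}\subseteq C$ and $q(R)=\{y'\}$. The map $qr_{y'}$
permutes $C$. Since $R$ is $U$-connected with support inside $U$, Lemma~\ref{lem:stiff} shows that
$qr_u$ permutes $C$ for every $u\in R$.

Suppose that $x_0,x_1\in\Phi_{y'}$ and $T(x_0,y)=T(x_1,y)=z$. Put $y_i=\lambda_{x_i}^m(y)$, so that
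$z=x_i*y_i$. Inverting the permutation $qr_{y_i}$ of $C$ gives
\[
 x_i=G(y_i,\dots,y_i;z),\qquad\text{where}\quad
 G(u_1,\dots,u_m;z)=qr_{u_1}\cdots qr_{u_m}q(z).
\]
If $y_0=y_1$, then $x_0=x_1$, as required. Suppose that $y_0\neq y_1$, and let
$\varphi(x)=\lambda_x(y_0)$.

Regard $\varphi G$ as a function of one argument $u_j\in R$, with the other $u_i$ fixed in $R$. It maps
$R$ into $R$. If the parameter $z\in E$ is replaced by $y'\in E$, then $G$ becomes the constant $y'$ by
\eqref{eq:star}. So this function belongs to $\mathcal{N}$. Changing the $m$ arguments from $y_0$ to
$y_1$ one at a time, we obtain
\[
 d(\varphi(x_0),\varphi(x_1))<d(y_0,y_1).
\]
On the other hand, $\varphi(x_0)=y=\lambda_{x_1}(y_1)$ and $\varphi(x_1)=\lambda_{x_1}(y_0)$. Since
$\lambda_{x_1}$ preserves $d$, the two distances are equal. This is a contradiction.

\emph{Step 4.} Fix $c\in R$ and let $A=\Phi_c$. By Step 3, both
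\[
 x\mapsto(T(x,c),\eps(x))\qquad\text{and}\qquad(a,y)\mapsto T(a,y)
\]
are injective homomorphisms, from $E$ to $A\times R$ and back. So they are isomorphisms.
\end{proof}

\begin{lemma}\label{lem:twin}
If every cell is a single point, then $S$ has a two-element block.
\end{lemma}
\begin{proof}
Take distinct $y_0,y_1\in B$, and let $E_i$ be the $U$-component of $y_i$ in $S$. Then
$\eps(E_i)=\{y_i\}$, so $E_0\neq E_1$. By \eqref{eq:star}, $r_{y_i}$ is the identity on $E_i$ and maps
$E_{1-i}$ into $E_i$.

Suppose that $r_{y_1}$ identifies distinct $x_0,x_1\in E_0$. Choose $j\geq1$ with
$r_{y_0}^{j}=r_{y_0}^\omega$, and let $C\supseteq E_0$ be the image of this map. Apply
Lemma~\ref{lem:roundtrip} to $f(x,a)=r_{y_0}^{j-1}(x)*a$, with parameters $y_0$ and $y_1$. It gives a
retract containing $x_0,x_1$ whose support is contained in $U$, and so equals $U$. Retracting a
$U$-path from $x_0$ to $x_1$ shows that they lie in one cell, a contradiction.

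So $r_{y_1}:E_0\to E_1$ is injective. By symmetry $r_{y_0}:E_1\to E_0$ is injective, so both are
isomorphisms. For $u\notin U$ we have $(y_0,y_1)\in\theta_u$, so $r_{y_1}$ keeps each element of $E_0$
in its $\theta_u$-class. Therefore $E_0\cup E_1\cong E_0\times\{y_0,y_1\}$. The system $\{y_0,y_1\}$
has support $U$, so it is a block.
\end{proof}

\subsection{Irreducible Systems}

We now obtain the analogue of Fitting's lemma.

\begin{theorem}\label{thm:local}
Let $P$ be an irreducible system.
\begin{enumerate}
\item Every transfer $P\to P$ is bijective or has a constant power.
\item For a transfer $f:P\times X\to P$, whether $f(\cdot,a)$ is bijective depends only on the
$\supp(P)$-component of $a$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply the previous subsection to $S=P$. As $P$ is connected, $|P|\geq3$, so $P$ has no two-element
block. By Lemma~\ref{lem:twin}, there is a cell with at least two elements. By
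Theorem~\ref{thm:split}, every such cell is a block, and so equals $P$. Hence $U=\supp(P)$.

For a transfer $\varphi:P\to P$, the image of $\varphi^\omega$ is a $U$-connected retract. If it has at
least two elements, then its support is $U$ by minimality. It is then a cell, and so equals $P$. This
proves (1). Part (2) is Lemma~\ref{lem:stiff} with $C=P$.
\end{proof}

Apply Lemma~\ref{lem:depth} to the monoid of transfers $P\to P$ and the ideal of non-bijective ones.
From now on $d$ denotes the resulting ultrametric on $P$.

An \emph{entry} of a map between products is obtained by fixing all input coordinates but one, and
projecting to one output coordinate. Entries of isomorphisms are transfers.

\begin{lemma}\label{lem:pivot}
Let $P$ be irreducible, and let $g:P\times W\to Y_1\times\dots\times Y_n$ be an isomorphism. Then, for
some $j$, there are an entry $\psi:P\to Y_j$ of $g$ and an entry $\chi:Y_j\to P$ of $g^{-1}$ such that
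$\chi\psi$ is bijective.
\end{lemma}
\begin{proof}
Fix $w\in W$ and distinct $y,y'\in P$. Change $g(y,w)$ into $g(y',w)$ one coordinate at a time, and
apply $\pi_Pg^{-1}$. This gives a sequence from $y$ to $y'$ whose $j$th step goes from
$\chi_j\psi_j(y)$ to $\chi_j\psi_j(y')$, for suitable entries $\psi_j$ and $\chi_j$. If no
$\chi_j\psi_j$ were bijective, then every step would be shorter than $d(y,y')$. This contradicts the
ultrametric inequality.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $P_1,\dots,P_m$ and $Q_1,\dots,Q_n$ be irreducible systems. If
$\prod_iZ_{P_i}(K)=\prod_jZ_{Q_j}(K)$ for every instance $K$, then $m=n$ and, after reordering,
$P_i\cong Q_i$ for all $i$.
\end{corollary}
\begin{proof}
The two products are isomorphic by Lemma~\ref{lem:lovasz}. Lemma~\ref{lem:pivot} gives transfers
$\psi:P_1\to Q_j$ and $\chi:Q_j\to P_1$ with $\chi\psi$ bijective. No power of $\psi\chi$ is constant,
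so $\psi\chi$ is bijective by Theorem~\ref{thm:local}. Thus $P_1\cong Q_j$. Constant maps are
solutions, so $Z_{P_1}(K)>0$ for all $K$. Cancel this factor and use induction.
\end{proof}

\section{The Hardness Proof}\label{sec:hard}

Throughout this section $S$ is a $p$-rigid system with $|S|\geq2$ and no Latin block. In particular, it
has no two-element block. Choose $U$ as in Section~\ref{sec:split}.

\subsection{Isolating a Block}

By Lemma~\ref{lem:twin}, some cell has at least two elements. Let $P$ be a smallest such cell. It is a
block by Theorem~\ref{thm:split}, so it is not Latin. By Lemma~\ref{lem:extend} and minimality,
$\supp(P)=U$. Hence $P$ is connected.

We claim that $P$ is irreducible. A smaller block $P'$ of $P$ would be a block of $S$, and so
isomorphic to a retract with support $U$. By the choice of $P$, its $U$-components would be single
points. Any two of its points would then form a two-element block, which is impossible.

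Let $E$ be the $U$-component of $S$ containing $P$. Write
\[
 E\cong A\times P^k,\qquad\text{with $k\geq1$ as large as possible.}
\]
The system $A$ is $U$-connected. For $u\notin U$, each $\theta_u$-class of $S$ meets $E$ in a set of
the form $C\times P^k$. Let $\A$ be the structure on $A$ with the relations $\theta_v$ for $v\in U$,
and with all these sets $C$ as unary relations. Regard $P$ as a structure in the same signature, with
every unary relation equal to all of $P$. From now on instances are in this signature.

Put $G_n=\aut(\A\times P^n)$. Members of $G_n$ fix each $\theta_u$-class for $u\notin U$. So they are
automorphisms of the system $A\times P^n$, and their entries are transfers.

\begin{lemma}\label{lem:isolate}
\begin{enumerate}
\item The problem $\#_p(\A\times P^k)$ reduces to $\#_p(S)$.
\item The orders of $\aut(\A)$ and $\aut(P)$ are prime to $p$.
\item If $\psi:P\to A$ and $\varphi:A\to P$ are entries of members of $\bigcup_nG_n$, then
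$\varphi\psi$ is not bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to treat connected instances. Use Lemma~\ref{lem:pin}. Pin one variable to each element
of $E$ in turn, and add the results. Connectivity forces all variables into $E$. Implement each unary
constraint by a constraint $\theta_u$ to a new pinned variable.

(2) By Lemma~\ref{lem:extend}, both groups embed in $\aut(S)$.

(3) By Lemma~\ref{lem:extend}, a member of $G_n$ extends to an automorphism of $S\times P^n$ that does
not change the factor $P^k$ of $E$. The map exchanging this factor with a separate copy of $P^k$ also
extends. Composing such automorphisms gives transfers $\alpha:P\times P^k\to S$ and
$\beta:S\to P\times P^k$ with
\[
 \alpha(y_0,y)=(\psi(y_0),y)\in E,\qquad\beta(a,y)=(\varphi(a),y)\quad\text{for }(a,y)\in E.
\]
If $\varphi\psi$ were bijective, then $\beta\alpha$ would be too. The image of $(\alpha\beta)^\omega$
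would be a retract inside $E$ isomorphic to $P^{k+1}$. This retract is a cell, so
Theorem~\ref{thm:split} would contradict the maximality of $k$.
\end{proof}

\subsection{Automorphisms of Powers}

For $y,y'\in P$, write $y\approx y'$ if $d(y,y')$ is less than the maximum value of $d$. This is an
equivalence relation with at least two classes. For $g\in G_n$, write $g=(g_A,g_1,\dots,g_n)$ and
$g_P=(g_1,\dots,g_n)$.

\begin{lemma}\label{lem:aut}
There is a homomorphism $g\mapsto\sigma_g$ from $G_n$ to the symmetric group $\mathrm{S}_n$ with the
following properties.
\begin{enumerate}
\item An entry from the $i$th copy of $P$ to the $j$th is bijective if and only if $j=\sigma_g(i)$.
\item For each $a\in A$, the map $g_P(a,\cdot)$ is an automorphism of $P^n$. For all $y,y'\in P^n$,
\[
 y_i\approx y_i'\iff g_{\sigma_g(i)}(a,y)\approx g_{\sigma_g(i)}(a,y').
\]
\item The kernel has order prime to $p$.
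\end{enumerate}
The same statements hold for $\aut(P^n)$.
\end{lemma}
\begin{proof}
The last sentence is the case in which $A$ is replaced by one point. Parts (2) and (3) of
Lemma~\ref{lem:isolate} still hold in that case, and the proof below is unchanged.

(1) The system $A\times P^{n-1}$ is $U$-connected. By Theorem~\ref{thm:local}, whether an entry from
copy $i$ to copy $j$ is bijective does not depend on the fixed inputs. By Lemmas~\ref{lem:pivot} and
\ref{lem:isolate}(3), each $i$ has a bijective entry to some $j$. Two bijective entries to the same $j$
would make $P$ Latin, after fixing the remaining inputs. So the bijective entries define a permutation
$\sigma_g$.

Next consider $g'g$. Change input $i$ by a distance $\delta>0$, and then change the outputs of $g$ one
at a time. The change in output $\sigma_g(i)$ moves coordinate $\sigma_{g'}\sigma_g(i)$ of the result
by exactly $\delta$. Each other change moves it by less, by Lemma~\ref{lem:isolate}(3) in the case of
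the $A$-coordinate. So this entry of $g'g$ is injective, and $\sigma_{g'g}=\sigma_{g'}\sigma_g$.

(2) Let $\delta=\max_id(y_i,y_i')>0$. Change $y$ to $y'$ one coordinate at a time. Coordinate $i$ moves
output $\sigma_g(i)$ by exactly $d(y_i,y_i')$, and every other coordinate moves it by less than
$\delta$. So this output moves by at most $\delta$, with equality exactly when $d(y_i,y_i')=\delta$.
Both assertions follow.

(3) First, each $g_A(\cdot,y)$ is an automorphism of $\A$. Indeed, suppose that $g(a,y)=(b,z)$ and
$g(a',y)=(b,z')$. Applying (2) to $g^{-1}$ gives $z=z'$, and so $a=a'$.

Define $d_A(a,a')$ as the maximum of $d(\varphi(a),\varphi(a'))$ over all entries $\varphi:A\to P$ of
members of $\bigcup_nG_n$. It satisfies the ultrametric inequality, and has three further properties.
\begin{itemize}
\item Entries $A\to P$ do not increase distances, by definition.
\item Entries $A\to A$ do not increase distances. Their composition with an entry $A\to P$ is again an
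entry, because the two automorphisms can use disjoint copies of $P$.
\item Entries $P\to A$ strictly decrease positive distances, by Lemma~\ref{lem:isolate}(3).
\end{itemize}

Let $g$ be in the kernel, with $g^p=1$. Let $\delta$ be the largest distance by which $g$ moves any
$P$-coordinate of any point, and suppose that $\delta\geq1$. Powers of $g$ also move these coordinates
by at most $\delta$. Fix $(a,y)$, and write $g^j(a,y)=(a^{(j)},y^{(j)})$.

Let $\chi=g_A(\cdot,y)$. Replacing $y^{(j)}$ by $y$ in $a^{(j+1)}=g_A(a^{(j)},y^{(j)})$ changes the
result by less than $\delta$. By induction, $d_A(a^{(j)},\chi^j(a))<\delta$. So $g^{|\aut(\A)|}$ moves
the $A$-coordinate of every point by less than $\delta$. As $p\nmid|\aut(\A)|$, every power of $g$ is a
power of this element, and so has the same property.

Now let $\psi\in\aut(P)$ be the entry from copy $i$ to itself, with the other inputs fixed as in
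$(a,y)$. In $y_i^{(j+1)}=g_i(a^{(j)},y^{(j)})$, replace $a^{(j)}$ by $a$, and replace $y_l^{(j)}$ by
$y_l$ for each $l\neq i$. Each replacement changes the result by less than $\delta$. By induction,
$d(y_i^{(j)},\psi^j(y_i))<\delta$. So $g^{|\aut(P)|}$ moves every $P$-coordinate by less than $\delta$.
As $p\nmid|\aut(P)|$, so does $g$. This contradicts the definition of $\delta$.

Hence $\delta=0$ and $g(a,y)=(g_A(a,y),y)$. Then $g^{|\aut(\A)|}=1$, and so $g=1$.
\end{proof}

\subsection{The Gadgets}

In this subsection partition functions take values in $\ff_p$. Let $H_0$ and $\Gamma_0$ be as in
Lemma~\ref{lem:test}, with $V(H_0)=\{1,\dots,h\}$.

The \emph{pattern} of a tuple over $P$ is the partition of its positions induced by $\approx$. Choose
$\ell$ so large that $P^\ell$ has $h$ distinct patterns $c_1,\dots,c_h$. Define
$f:P^\ell\times P^\ell\to\{0,1\}$ by setting $f(s,s')=1$ exactly when $s$ and $s'$ have patterns $c_i$
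and $c_j$ for some edge $ij$ of $H_0$. Fix $a_0\in A$, and write $\bar a_0$ for a constant tuple with
this value.

\begin{lemma}\label{lem:edge}
There is a $2\ell$-labeled instance $M$ such that $Z_P^s(M)=f(s)$ for all $s\in P^{2\ell}$, and
$Z_{\A}^{\bar a_0}(M)\neq0$.
\end{lemma}
\begin{proof}
Consider the function
\[
 F(M)=\prod_{s\in P^{2\ell}}\Bigl(1-\bigl(Z_P^s(M)-f(s)\bigr)^{p-1}\Bigr).
\]
We must show that $F\cdot Z_{\A}^{\bar a_0}$ is not the zero function.

Expanding $F$ writes it as a linear combination of partition functions of marked powers $(P^n,s)$. Let
$s_i\in P^{2\ell}$ be the marks in the $i$th copy, and put $\nu(P^n,s)=\prod_if(s_i)$. Replacing each
term by its value under $\nu$ amounts to substituting $f(s)$ for $Z_P^s(M)$, and so gives 1. By
Lemma~\ref{lem:aut}(2), isomorphic marked powers have the same value of $\nu$.

Suppose that $(P^n,s)$ has an automorphism of order $p$. By Lemma~\ref{lem:aut}(3), the coordinate
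permutations contain a Sylow $p$-subgroup of $\aut(P^n)$. After replacing $(P^n,s)$ by an isomorphic
marked power, we may therefore assume that the automorphism is a coordinate permutation. Its fixed
points form a smaller marked power, in which each cycle of equally marked copies is replaced by one
copy. This changes neither the partition function nor $\nu$.

Repeating this and collecting terms gives $F=\sum_j\mu_jZ_{P^{n_j}}^{s^j}$, where the marked powers are
$p$-rigid and pairwise non-isomorphic, and $\sum_j\mu_j\nu(P^{n_j},s^j)=1$. So some $\mu_j\neq0$.

By Lemma~\ref{lem:lovasz}, it remains to show that the marked structures
$(\A\times P^{n_j},(\bar a_0,s^j))$ are $p$-rigid and pairwise non-isomorphic. An isomorphism $g$
between two of them gives an isomorphism $\alpha=g_P(a_0,\cdot)$ between the marked powers, by
Lemma~\ref{lem:aut}(2). So the two are the same. Moreover $\sigma_g=\sigma_\alpha$, and $\alpha$ has
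order prime to $p$. If $g^p=1$, it follows that $\sigma_g=1$, and then $g=1$ by
Lemma~\ref{lem:aut}(3).
\end{proof}

Fix such an $M$, and let
\[
 Y=\{a\in A^\ell:Z_{\A}^{(a,a)}(M)\neq0\}.
\]
Then $\bar a_0\in Y$. For an $\ell$-labeled instance $J$, define
\[
 \tau_0(J)=\sum_{a\in Y}Z_{\A}^a(J),\qquad
 \tau_i(J)=\sum_{s\in P^\ell\text{ of pattern }c_i}Z_P^s(J)\quad(1\leq i\leq h).
\]

\begin{lemma}\label{lem:vertex}
There is an $\ell$-labeled instance $J$ with $\tau_0(J)\neq0$ and $\tau_1(J)=\dots=\tau_h(J)=1$.
\end{lemma}
\begin{proof}
We must show that $F=\tau_0\prod_{i=1}^h\bigl(1-(\tau_i-1)^{p-1}\bigr)$ is not the zero function. Its
unique monomial of highest degree is $\pm\tau_0\prod_i\tau_i^{p-1}$.

Put $n=h(p-1)$ and $T=\A\times P^n$, and divide the copies of $P$ into $h$ groups of size $p-1$. Let
$\Omega$ be the set of markings of $T$ whose $A$-part lies in $Y$ and which have pattern $c_i$ in every
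copy of group $i$. Up to sign, the highest monomial is $\sum_{t\in\Omega}Z_T^t$. All other monomials
involve smaller structures.

Choose $t\in\Omega$ with $A$-part $\bar a_0$. Let $\Lambda$ be the group of all $g\in G_n$ for which
$\sigma_g$ preserves each group of copies. Its order is prime to $p$, by Lemma~\ref{lem:aut}(3) and
because the groups have size less than $p$. We claim that
\[
 g(t)\in\Omega\iff g\in\Lambda.
\]
As the $A$-part of $t$ is constant, Lemma~\ref{lem:aut}(2) shows that copy $\sigma_g(i)$ has the same
pattern in $g(t)$ as copy $i$ has in $t$. This gives the forward direction, and the pattern condition
in the reverse direction. Since $H_0$ is reflexive,
\[
 Z_T^{(g(t),g(t))}(M)=Z_T^{(t,t)}(M)\neq0.
\]
The left side factors over the coordinates, so the $A$-part of $g(t)$ lies in $Y$. This proves the
claim.

The stabilizer of $t$ is therefore contained in $\Lambda$, so $(T,t)$ is $p$-rigid. Exactly
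$|\Lambda t|$ markings in $\Omega$ give a structure isomorphic to $(T,t)$, and this number is prime to
$p$. Now replace every marked structure in the expansion of $F$ by a reduced form. Any structure that
changes becomes smaller than $T$. So the coefficient of $(T,t)$ is $\pm|\Lambda t|\neq0$, and
Lemma~\ref{lem:lovasz} gives $F\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M$ and $J$ as above. For a structure $X$ in the signature of $\A$, define a reflexive graph $H_X$
as follows. For a homomorphism $\phi:J\to X$, let $\bar\phi\in X^\ell$ be the image of the labeled
tuple. The vertices of $H_X$ are the homomorphisms $\phi$ with $Z_X^{(\bar\phi,\bar\phi)}(M)\neq0$. Two
vertices $\phi,\psi$ are adjacent if both $Z_X^{(\bar\phi,\bar\psi)}(M)$ and
$Z_X^{(\bar\psi,\bar\phi)}(M)$ are nonzero.

The problem $\#_p(H_X)$ reduces to $\#_p(X)$. Given a graph, replace each vertex $v$ by a copy of $J$
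with labeled tuple $x_v$. Attach $p-1$ copies of $M$ to each $(x_v,x_v)$. For each edge $uv$, attach
$p-1$ copies of $M$ to $(x_u,x_v)$ and another $p-1$ to $(x_v,x_u)$. By Fermat's little theorem, each
group of copies contributes the indicator of a nonzero value.

Take $X=\A\times P^k$. Partition functions are multiplicative, so $H_X$ is the direct product of
$H_{\A}$ and $k$ copies of $H_P$. The number of vertices of $H_{\A}$ is congruent to $\tau_0(J)\neq0$.
The graph $H_P$ is obtained from $H_0$ by replacing each vertex $i$ by a set of twins whose size is
congruent to $\tau_i(J)=1$. Therefore, modulo $p$,
\[
 |V(H_P)|\equiv|V(H_0)|\not\equiv0,\qquad Z_{H_P}(\Gamma_0)\equiv Z_{H_0}(\Gamma_0)\equiv0.
\]
It follows that $Z_{H_X}(\Gamma_0)\equiv0\not\equiv|V(H_X)|$. By Lemma~\ref{lem:test},
$\#_p(H_X)$ is $\#_p$P-hard. It reduces to $\#_p(X)$, and hence to $\#_p(S)$ by
Lemma~\ref{lem:isolate}(1).
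\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that a nontrivial $p$-rigid system is hard unless part of it can be summed
out by \eqref{eq:sumout} and Lemma~\ref{lem:latin}. Its hypothesis is a finite condition on $S$ alone.
The next example shows that the hypothesis cannot be replaced by hardness of exact counting. In
particular, for odd $p$ the Faben--Jerrum criterion fails as soon as parallel edges are allowed.

\begin{example}\label{ex}
Let $p$ be odd. Let $D$ have $p+2$ elements, each with a bit $b(x)$ and a weight $m(x)\in\{1,p-1\}$.
Two elements have bit 0, and their weights are $1$ and $p-1$. The other $p$ elements have bit 1. One of
them has weight $p-1$, and the rest have weight 1.

Form a bipartite multigraph on two copies of $D$. Whenever $b(x)b(y)=0$, join $x$ on the left to $y$ on
the right by $m(x)m(y)\bmod p$ parallel edges. Let $S$ be its set of edges, where $\theta_1$ and
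$\theta_2$ relate edges with the same left and right end, respectively.

An automorphism of order $p$ preserves bits, so it fixes the vertices with bit 0. It then preserves
weights, so it permutes vertices and parallel edges within classes of size less than $p$. Hence there
is no such automorphism, and $S$ is $p$-rigid. The relations $\theta_1$ and $\theta_2$ do not commute,
so $S$ has no Mal'tsev polymorphism, and exact counting is \#P-hard \cite{bd07}.

Nevertheless $\#_p(S)$ is easy. An instance is a bipartite multigraph. Modulo $p$, a vertex of degree
$n$ has total weight $1+(-1)^n$ on bit 0 and $-1+(-1)^n$ on bit 1. So its bit is forced to be
$n\bmod2$. The count is 0 if two vertices of odd degree are adjacent. Otherwise it is $2^e(-2)^o$,
where $e$ and $o$ are the numbers of vertices of even and odd degree.
\end{example}

A full dichotomy for odd $p$ must therefore follow the weights that \eqref{eq:sumout} creates, since
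they can vanish in a way that depends on the instance. The argument here does not handle these weights.
Lemma~\ref{lem:erase} cancels a positive integer, whereas a weighted partition function can be zero on
a satisfiable instance. Finding a weighted substitute for that lemma is a natural next step towards
classifying \#CSP over all finite fields.

\end{document}
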